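\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bj}{\mathbf j}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}

\title{Minimax Estimation of Functionals of Smoothly Varying\\ Covariance Operators and Their Principal Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe independent Gaussian vectors $X_i\sim N(0,\Sigma(i/n))$ in a Hilbert space, where $\Sigma(\cdot)$ is $\beta$-H\"older in the operator norm and has effective rank at most $\rr$. For all $\beta>0$, $s>1$ and $\log^2n\le\rr\le n$, we find the minimax rates for $C^s$ functionals of $\Sigma(t)$, both at a fixed time and averaged over time. For eigenvalues and linear functionals of eigenvectors, with $\rr\le n^\alpha$ and any $\alpha<1$, the results are as follows. At a fixed time the rate is the one-dimensional rate $n^{-\beta/(2\beta+1)}$, even when $\rr$ far exceeds the local sample size. For time averages the rate is
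\[
n^{-2\beta}+\max_{k\ge1}\bigl(\rr^{k-1}/n^k\bigr)^{k\beta/((2\beta+1)k-1)},
\]
which has infinitely many phase transitions as $\log\rr/\log n\uparrow1$. Averaged linear functionals of an eigenvector can be estimated efficiently if and only if $\rr=o(n^{1-1/(4\beta)})$.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) is often applied to data whose covariance changes during the period of observation. The quantities of interest are then the eigenvalues and loadings at a given time, or their averages over time. In fixed dimension, such averages are known to be estimable at rate $\sqrt n$. See Jacod and Rosenbaum \cite{JR} and A\"it-Sahalia and Xiu \cite{AX} for high-frequency data, and Mies \cite{Mies} for nonstationary time series.

In high dimension without sparsity, the theory has been developed for i.i.d.\ data. Building on \cite{KL}, Koltchinskii, L\"offler and Nickl \cite{KLN} showed that a linear functional of an eigenvector can be estimated efficiently when the effective rank is $o(n)$. Koltchinskii \cite{K21,K25} extended this to general smooth functionals. For $C^s$ functionals and effective rank at most $\rr$, the minimax rate is $n^{-1/2}+(\rr/n)^{s/2}$ \cite{K25}. Estimators based on Taylor expansions were studied in \cite{ZLZ,KLi,CK}.

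A second line of work concerns integrals $\int f(\theta(t))\,dt$ of an unknown scalar function of smoothness $\beta$. For smooth $f$, the parametric rate holds when $\beta\ge1/4$, and below this threshold the rate is set by the quadratic term of $f$ \cite{BR,BM,KP}. Terms of higher order have to be estimated, but they do not change the rate.

In this paper we treat the two difficulties together. Applying the i.i.d.\ theory in a time window gives the wrong answer. The usual window holds $n^{2\beta/(2\beta+1)}$ observations, and the i.i.d.\ bounds say nothing once $\rr$ exceeds this number. We show that there is no such barrier. At a fixed time, the minimax rate is exactly the i.i.d.\ rate raised to the power $2\beta/(2\beta+1)$. The one-dimensional rate therefore survives up to $\rr\asymp n^{1-1/s}$, whatever the value of $\beta$.

For time averages, we show that every order $k$ of the Taylor expansion determines the minimax rate in its own range of $\rr$. This happens already for a single loading and for a single eigenvalue. The first transition, at $\rr=n^{1-1/(4\beta)}$, is the exact boundary of efficient estimation. It joins the smoothness threshold $1/4$ of Bickel and Ritov \cite{BR} to the effective rank threshold of \cite{KLN}, which corresponds formally to $\beta=\infty$.

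Our estimators expand the functional around a pilot and use independent subsamples in the arguments of each derivative, as in \cite{Nem,KLi}. Each argument is also decomposed over time scales, and the resulting multi-indices are truncated. This device goes back to \cite{KP,RLTV}. For the lower bounds we link two fixed directions by a chain of random spikes that changes from one time cell to the next. The resulting mixtures are compared by the information-percolation inequality of Polyanskiy and Wu \cite{PW} and Abbe and Boix-Adser\`a \cite{AB}. The ratio $\rr^{k-1}/n^k$ that emerges is familiar from the estimation of spectral moments \cite{KV}.

\section{Preliminaries}

\subsection{Notation and model.}

Let $\HH$ be an infinite-dimensional separable real Hilbert space. Let $\mathbb B$ be the space of compact self-adjoint operators on $\HH$, with the operator norm $\|\cdot\|$. The effective rank of a covariance operator is $\mathbf r(\Sigma)=\tr(\Sigma)/\|\Sigma\|$.

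For $s>0$ and $m=\lceil s\rceil-1$, the norm $\|f\|_{C^s}$ is the largest of the sup-norms of the Fr\'echet derivatives $f,f',\dots,f^{(m)}$ and the H\"older constant of order $s-m$ of $f^{(m)}$.

We observe independent vectors
\[
X_i\sim N(0,\Sigma_i),\qquad \Sigma_i=\Sigma(t_i),\quad t_i=i/n,\quad i=1,\dots,n,
\]
and write $\xi_i=X_i\otimes X_i-\Sigma_i$. Fix $a\ge4$ and $\beta>0$. Let $\cA_0$ be the set of covariance operators of norm at most $a$. For $\cA\subset\cA_0$, define
\[
\cS(\cA,\rr)=\bigl\{\Sigma:[0,1]\to\cA:\ \|\Sigma\|_{C^\beta}\le a,\ \ \mathbf r(\Sigma(t))\le\rr\text{ for all }t\bigr\}.
\]
Functionals $f$ are defined on the open $\varepsilon$-neighborhood $U$ of $\cA$ in $\mathbb B$, for a fixed $\varepsilon>0$. We estimate either $f(\Sigma_i)$ for a given $i$, or
\[
\bar f(\Sigma)=\frac1n\sum_{i=1}^nf(\Sigma_i).
\]
The corresponding minimax root mean squared errors over $\cS(\cA,\rr)$ are denoted by $\cR_i(f,\cA)$ and $\bar\cR(f,\cA)$.

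\emph{Throughout, $n$ is sufficiently large and $\log^2n\le\rr\le n$.} Constants, including those in $\lesssim$ and $\asymp$, may depend on $a,\beta,s,\varepsilon$ and on the parameters $\nu,u,\alpha$ introduced below. They never depend on $n,\rr,i$ or $\Sigma$, nor on $f$ in the unit ball of $C^s(U)$.

\subsection{Bounds on weighted sample covariances.}

Fix $\Sigma\in\cS(\cA_0,\rr)$. A \emph{weighted sum} is a finite sum
\[
A=\sum_jw_j\bigl(Y_j\otimes Y_j-\E\,Y_j\otimes Y_j\bigr),
\]
where the $Y_j$ are independent centered Gaussian vectors whose covariances belong to $\{\Sigma_1,\dots,\Sigma_n\}$. The proof of the first lemma is the variational argument of \cite{CG,Zh}, adapted to unequal covariances.

\begin{lemma}\label{lem:op}
For every $p\ge1$, $\ \E^{1/p}\|A\|^p\lesssim_p\|w\|_2\sqrt\rr+\|w\|_\infty\rr$.
\end{lemma}

\begin{proof}
By monotone convergence we may work in finite dimension. Let $\mu=N(0,I/\rr)$ and $G_c=\{z:\max_i\|\Sigma_i^{1/2}z\|\le c\sqrt a\}$. Since $\tr\Sigma_i\le a\rr$, Gaussian concentration gives $\mu(G_3)\ge1-ne^{-2\rr}\ge1/2$. For unit vectors $x,y$ we have $G_3+x\subset G_4$ and $G_3+y\subset G_4$. A change of variables, Jensen's inequality and the symmetry of $G_3$ give
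\begin{align*}
\iint_{G_4^2}e^{\lambda\langle Az,z'\rangle}d\mu\,d\mu
&\ge e^{-\rr}\iint_{G_3^2}e^{\lambda\langle A(x+z),y+z'\rangle-\rr\langle x,z\rangle-\rr\langle y,z'\rangle}d\mu\,d\mu\\
&\ge\tfrac14e^{\lambda\langle Ax,y\rangle-\rr}.
\end{align*}
For $z,z'\in G_4$, the products $\langle Y_j,z\rangle\langle Y_j,z'\rangle$ have bounded $\psi_1$-norms. Hence $\E e^{\lambda\langle Az,z'\rangle}\le\exp(C\lambda^2\|w\|_2^2)$ for $0<\lambda\le c/\|w\|_\infty$. Maximize over $x,y$, take expectations, and choose $\lambda=\min(\sqrt\rr/\|w\|_2,\,c/\|w\|_\infty)$. We get $\E e^{\lambda\|A\|}\le4e^{C'\rr}$, which implies the claim.
\end{proof}

The next bound has no $\|w\|_\infty$ term. This is what allows windows with far fewer than $\rr$ observations.

\begin{lemma}\label{lem:multi}
Let $M$ be a bounded $k$-linear form on $\mathbb B$. Let $A_1,\dots,A_k$ be independent weighted sums with weights $w^{(1)},\dots,w^{(k)}$. Then
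\[
\E\,M[A_1,\dots,A_k]^2\lesssim_k\|M\|^2\,\rr^{k-1}\prod_{l=1}^k\|w^{(l)}\|_2^2 .
\]
\end{lemma}

\begin{proof}
A bounded linear functional $\Lambda$ on $\mathbb B$ has the form $\tr(G\,\cdot)$, where $G$ is self-adjoint with nuclear norm $\|\Lambda\|$. Therefore
\[
\E\Lambda(\xi_i)^2=2\tr(G\Sigma_iG\Sigma_i)\le2a^2\|\Lambda\|^2.
\]
Conditioning on $A_2,\dots,A_k$, we obtain
\begin{equation}\label{eq:crude}
\E M[A_1,\dots,A_k]^2\le2a^2\|M\|^2\|w^{(1)}\|_2^2\prod_{l\ge2}\E\|A_l\|^2 .
\end{equation}
In one of the sums $A_l$, replace every summand by $N^{-1/2}$ times the sum of $N$ independent copies of it. The second moment of every linear functional of $A_l$ is unchanged, and hence so is the left side of \eqref{eq:crude}. The replacement preserves $\|w^{(l)}\|_2$ and divides $\|w^{(l)}\|_\infty$ by $\sqrt N$. Do this for all $l\ge2$, apply Lemma \ref{lem:op}, and let $N\to\infty$.
\end{proof}

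\subsection{Perturbation theory.}\label{sec:pert}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of a covariance operator, repeated with multiplicity. Fix an index $\nu$ and a unit vector $e_*$. Let $\cA_\nu$ consist of those $\Sigma\in\cA_0$ for which
\[
\min_{j\ne\nu}|\lambda_j-\lambda_\nu|\ge1/a,\qquad|\langle\theta_\nu,e_*\rangle|\ge1/a,
\]
where $\theta_\nu$ is a unit eigenvector for $\lambda_\nu$. The second condition only serves to fix the sign, by requiring $\langle\theta_\nu,e_*\rangle>0$.

Take $\varepsilon=1/(16a^3)$. If $\Sigma\in\cA_\nu$ and $\|H-\Sigma\|<2\varepsilon$, the spectral projection $P(H)$ is the Riesz integral over the circle of radius $1/(2a)$ around $\lambda_\nu(\Sigma)$ \cite{Kato}. On this circle the resolvent of $H$ has norm at most $4a$. Consequently every derivative of $P$ is bounded, and $\|P(H)-P(\Sigma)\|\le4a\|H-\Sigma\|$. In particular, $\langle P(H)e_*,e_*\rangle\ge1/(2a^2)$. It follows that
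\[
\theta_\nu=\frac{Pe_*}{\langle Pe_*,e_*\rangle^{1/2}},\qquad
\lambda_\nu=\langle H\theta_\nu,\theta_\nu\rangle,\qquad
C_\nu=(\lambda_\nu-H+P)^{-1}-P
\]
have bounded $C^s(U)$-norms for every $s$. For $f=\langle\theta_\nu,u\rangle$, first order perturbation theory gives $f'(\Sigma)[H]=\langle H\theta_\nu,C_\nu u\rangle$. As in \cite{KLN}, put
\[
\sigma_\nu^2(\Sigma;u)=\lambda_\nu\langle\Sigma C_\nu u,C_\nu u\rangle .
\]

\section{Main Results}

The rates are expressed through
\[
\delta_n=\Bigl(\frac{\rr}{n}\Bigr)^{\frac{\beta}{2\beta+1}},\qquad
K_k=\Bigl(\frac{n^k}{\rr^{k-1}}\Bigr)^{\frac1{(2\beta+1)k-1}},\qquad
\rho_k=K_k^{-k\beta},\quad k\ge1 .
\]
Note that $\rho_1=n^{-1/2}$. Also $K_k\ge(n/\rr)^{1/(2\beta+1)}$, so $\rho_k\le\delta_n^k$.

We first describe the estimators. Let $s>1$, $m=\lceil s\rceil-1$, $q=m+2$ and $L=\lceil\beta\rceil$. Split the indices into the folds $I_c=\{i:i\equiv c\bmod q\}$. Let $J$ be the largest integer with $2^J\le n/(qL)$, and let $j_0=\lfloor\log_2(n/\rr)/(2\beta+1)\rfloor$. Then $0\le j_0<J$.

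For $j_0\le j<J$, an index $i$ and a fold $I_c$, we define local polynomial weights. Put $b=\lfloor n2^{-j}/(2qL)\rfloor\ge1$. Choose $Lb$ consecutive elements of $I_c$, one of them within distance $q$ of $i$. Split them into $b$ arithmetic progressions of $L$ terms with step $qb$. Let $w^{j,c}_{ii'}$ be the average over these progressions of the Lagrange interpolation weights at $i$. Each Lagrange weight is at most $(L+1)^{L-1}$ in absolute value, and the weights reproduce polynomials of degree less than $L$. Hence
\begin{equation}\label{eq:w}
|w^{j,c}_{ii'}|\lesssim\frac{2^j}n\,\mathbf 1\{|i-i'|\le Cn2^{-j}\},\qquad
\Bigl\|\sum_{i'}w^{j,c}_{ii'}\Sigma_{i'}-\Sigma_i\Bigr\|\lesssim2^{-j\beta}.
\end{equation}

For $i\in I_c$, the pilot estimator is $\bar\Sigma_i=\sum_{i'}w^{j_0,c+1}_{ii'}X_{i'}\otimes X_{i'}$. For $l=1,\dots,m$, put
\[
S^{l}_{j_0-1}(i)=\bar\Sigma_i,\qquad
S^l_j(i)=\sum_{i'}w^{j,c+1+l}_{ii'}X_{i'}\otimes X_{i'}\ \ (j_0\le j<J),\qquad
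S^l_J(i)=X_i\otimes X_i,
\]
and let $\hat D^l_j(i)=S^l_j(i)-S^l_{j-1}(i)$. Set $M_{k,i}=f^{(k)}(\bar\Sigma_i)/k!$ if $\bar\Sigma_i\in U$, and $M_{k,i}=0$ otherwise.

Call $\bj\in\{j_0,\dots,J\}^k$ \emph{admissible} if at most one of its entries equals $J$. Write $|\bj|=\sum_lj_l$ and $j_{\max}=\max_lj_l$. Given sets $\cJ_k$ of admissible indices, define
\begin{equation}\label{eq:est}
\hat f_i=M_{0,i}+\sum_{k=1}^m\sum_{\bj\in\cJ_k}M_{k,i}\bigl[\hat D^1_{j_1}(i),\dots,\hat D^k_{j_k}(i)\bigr].
\end{equation}
We use two choices of $\cJ_k$.
\begin{itemize}
\item The estimator $T_i$ of $f(\Sigma_i)$ is $\hat f_i$, where $\cJ_k$ consists of the admissible $\bj$ with $2^{(2\beta+1)|\bj|}\le n^k/\rr^{k-1}$.
\item The estimator $\bar T$ of $\bar f(\Sigma)$ is $n^{-1}\sum_i\hat f_i$. Here $\cJ_1=\{j_0,\dots,J\}$, and for $k\ge2$ the set $\cJ_k$ consists of the admissible $\bj$ with
\begin{equation}\label{eq:rule}
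|\bj|-\tfrac12j_{\max}\le\bigl(k-\tfrac12\bigr)\log_2K_k .
\end{equation}
\end{itemize}

\begin{thm}\label{thm:local}
Let $\cA\subset\cA_0$ and $\|f\|_{C^s(U)}\le1$. Uniformly over $\cS(\cA,\rr)$,
\[
\|T_i-f(\Sigma_i)\|_{L_2}\lesssim n^{-\beta/(2\beta+1)}+\delta_n^s .
\]
Moreover,
\[
\sup_{\|f\|_{C^s(U)}\le1}\cR_i(f,\cA_0)\asymp n^{-\beta/(2\beta+1)}+\delta_n^s .
\]
\end{thm}

\begin{thm}\label{thm:avg}
Let $\cA\subset\cA_0$ and $\|f\|_{C^s(U)}\le1$. Uniformly over $\cS(\cA,\rr)$,
\begin{equation}\label{eq:lin}
\Bigl\|\bar T-\bar f(\Sigma)-\frac1n\sum_{i=1}^nf'(\Sigma_i)[\xi_i]\Bigr\|_{L_2}
\lesssim\frac{\delta_n^{(s-1)\wedge1}}{\sqrt n}+n^{-2\beta}+\sum_{2\le k<s}\rho_k+\delta_n^s .
\end{equation}
Moreover,
\[
\sup_{\|f\|_{C^s(U)}\le1}\bar\cR(f,\cA_0)\asymp n^{-2\beta}+\max_{1\le k<s}\rho_k+\delta_n^s .
\]
\end{thm}

The lower bounds above are worst cases over functionals. The next theorem shows that every term except $\delta_n^s$ is already forced by the basic functionals of PCA.

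\begin{thm}\label{thm:pca}
Let $\alpha<1$ and $\rr\le n^\alpha$. Let $f=\lambda_\nu$, or $f=\langle\theta_\nu,u\rangle$ for a fixed $u\ne0$. Then
\[
\cR_i(f,\cA_\nu)\asymp n^{-\beta/(2\beta+1)},\qquad
\bar\cR(f,\cA_\nu)\asymp n^{-2\beta}+\max_{k\ge1}\rho_k .
\]
\end{thm}

\begin{remark}
Write $\rr=n^{1-\gamma}$. Comparing exponents shows that $\rho_{k+1}\ge\rho_k$ if and only if
\[
\gamma\le\gamma_k:=\frac1{k\,((2\beta+1)k+2\beta-1)} .
\]
For $k\ge2$, the maximum is therefore attained at $k$ when $\gamma_k\le\gamma\le\gamma_{k-1}$. For $\beta=1/2$ we have $\gamma_k=1/(2k^2)$, and the rate for averages is
\[
\begin{array}{c|cccc}
\log\rr/\log n&(0,\frac12]&[\frac12,\frac78]&[\frac78,\frac{17}{18}]&[\frac{17}{18},\frac{31}{32}]\\[2pt]\hline
\text{rate}&n^{-1/2}&(\rr/n^2)^{1/3}&(\rr^2/n^3)^{3/10}&(\rr^3/n^4)^{2/7}
\end{array}
\]
and so on. As $\gamma\downarrow0$, the exponent tends to $\beta/(2\beta+1)$, so the gain from averaging over time disappears.
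\end{remark}

Finally, we determine when the averaged loading can be estimated efficiently. If $\beta\le1/4$, Theorem \ref{thm:pca} already excludes the rate $n^{-1/2}$, since $\sqrt n\rho_2\to\infty$. Put
\[
\bar\sigma^2(\Sigma)=\frac1n\sum_{i=1}^n\sigma_\nu^2(\Sigma_i;u),\qquad
\cS_n=\{\Sigma\in\cS(\cA_\nu,\rr_n):\bar\sigma(\Sigma)\ge\sigma_0\}.
\]
Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:eff}
Let $\beta>1/4$, $f=\langle\theta_\nu,u\rangle$ and $0<\sigma_0\le\|u\|/2$.

(i) Estimators $T$ satisfying
\begin{equation}\label{eq:clt}
\sup_{\Sigma\in\cS_n}\sup_{x\in\mathbb R}\Bigl|\mathbb P_\Sigma\Bigl\{\frac{\sqrt n\,(T-\bar f(\Sigma))}{\bar\sigma(\Sigma)}\le x\Bigr\}-\Phi(x)\Bigr|\to0
\end{equation}
exist if and only if $\rr_n=o(n^{1-1/(4\beta)})$. In that case $\bar T$, with $s=4\beta+3$, satisfies \eqref{eq:clt}. Moreover, $n\E_\Sigma(\bar T-\bar f(\Sigma))^2/\bar\sigma^2(\Sigma)\to1$ uniformly over $\cS_n$.

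(ii) For every sequence $\Sigma^{(n)}\in\cS_n$ and every $\varepsilon'\in(0,\varepsilon)$,
\[
\liminf_{n\to\infty}\inf_T\sup_\Sigma\frac{n\E_\Sigma(T-\bar f(\Sigma))^2}{\bar\sigma^2(\Sigma)}\ge1 .
\]
The supremum is over covariance paths with $\|\Sigma-\Sigma^{(n)}\|_{C^\beta}\le\varepsilon'$ and effective rank at most $2\rr_n$.
\end{thm}

\begin{remark}
The map $H\mapsto\sigma_\nu^2(H;u)$ is bounded and Lipschitz on $U$. By \eqref{eq:Z} below, $n^{-1}\sum_i\sigma^2_\nu(\bar\Sigma_i;u)\mathbf 1\{\bar\Sigma_i\in U\}$ estimates $\bar\sigma^2(\Sigma)$ with $L_2$-error $O(\delta_n)$. It can thus replace $\bar\sigma^2(\Sigma)$ in \eqref{eq:clt}, which yields confidence intervals. Also, $\bar f(\Sigma)$ differs from $\int_0^1f(\Sigma(t))\,dt$ by $O(n^{-(\beta\wedge1)})$. For $\beta>1/2$ all results on $\bar f$ therefore apply to the integral.
\end{remark}

\begin{remark}
The results have the following limits. Theorems \ref{thm:local} and \ref{thm:avg} cover all $\rr\le n$, but Theorem \ref{thm:pca} does not give the exact rate for eigenvectors when $\rr=n^{1-o(1)}$. In particular, we do not address the question in Remark 3.1 of \cite{KLN} on i.i.d.\ data with $\rr\asymp n$. The estimators use $\beta$ and $\rr$. The observations are independent, and the lower bounds concern H\"older paths, not semimartingale volatility.
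\end{remark}

\section{Proof of the upper bounds}

Fix a fold $I_c$, and let $\mathcal F$ be generated by the observations in the pilot fold $I_{c+1}$. For $i\in I_c$, put
\[
\Delta_i=\Sigma_i-\bar\Sigma_i,\qquad Z_i=1+\|\Delta_i\|/\delta_n,\qquad D^l_j(i)=\E(\hat D^l_j(i)\mid\mathcal F).
\]
We have $2^{-j_0\beta}\asymp\delta_n$ and $\rr2^{j_0}/n\asymp\delta_n^2\le1$. So Lemma \ref{lem:op} and \eqref{eq:w} give, for every $p\ge1$,
\begin{equation}\label{eq:Z}
\E Z_i^p\lesssim_p1,\qquad\|D^l_j(i)\|\lesssim Z_i2^{-j\beta},\qquad\sum_{j=j_0}^JD^l_j(i)=\Delta_i .
\end{equation}

The noise $E^l_j(i)=\hat D^l_j(i)-D^l_j(i)$ is a weighted sum $\sum_{i'}\omega_{ii'}\xi_{i'}$. By \eqref{eq:w} and $2^J\asymp n$,
\begin{equation}\label{eq:omega}
\sum_{i'}\omega_{ii'}^2\lesssim2^j/n,\qquad\sum_i|\omega_{ii'}|\lesssim1 .
\end{equation}
It involves only the fold $I_{c+1+l}$ and, if $j=J$, the observation $X_i$. For an admissible $\bj$, the $k$ families $(E^l_{j_l}(i))_{i\in I_c}$ are therefore independent of each other and of $\mathcal F$.

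Define
\begin{align*}
B_i(\bj)&=M_{k,i}\bigl[D^1_{j_1}(i),\dots,D^k_{j_k}(i)\bigr],\\
V_i(\bj)&=M_{k,i}\bigl[\hat D^1_{j_1}(i),\dots,\hat D^k_{j_k}(i)\bigr]-B_i(\bj).
\end{align*}
By \eqref{eq:Z},
\begin{equation}\label{eq:bias}
\|B_i(\bj)\|_{L_2}\lesssim2^{-\beta|\bj|}.
\end{equation}

\begin{lemma}\label{lem:var}
For every admissible $\bj$ of length $k\le m$,
\[
\E V_i(\bj)^2\lesssim\frac{\rr^{k-1}}{n^k}2^{|\bj|},\qquad
\E\Bigl(\frac1n\sum_{i=1}^nV_i(\bj)\Bigr)^2\lesssim\frac{\rr^{k-1}}{n^k}2^{|\bj|-j_{\max}} .
\]
\end{lemma}

\begin{proof}
Put $v_j=\rr2^j/n$. By multilinearity, $V_i(\bj)$ is a sum over nonempty sets $A\subset\{1,\dots,k\}$. The term indexed by $A$ has argument $E^l_{j_l}(i)$ for $l\in A$, and $D^l_{j_l}(i)$ for $l\notin A$. By \eqref{eq:Z}, each argument of the second kind has squared norm $\lesssim Z_i^2v_{j_0}$.

Apply Lemma \ref{lem:multi} conditionally on $\mathcal F$. The second moment of the term is then $\lesssim\rr^{-1}v_{j_0}^{k-|A|}\prod_{l\in A}v_{j_l}$. This proves the first bound.

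For the second bound, it suffices to treat one fold and one set $A$. Let $l^*$ maximize $j_l$ over $A$. Write the term as $\Lambda_i[E^{l^*}_{j_{l^*}}(i)]$. The random linear functionals $\Lambda_i$, $i\in I_c$, are independent of the $\xi_{i'}$ that occur in the argument $l^*$. Orthogonality in $i'$, the Cauchy--Schwarz inequality and \eqref{eq:omega} give
\[
\E\Bigl(\sum_{i\in I_c}\Lambda_i[E^{l^*}_{j_{l^*}}(i)]\Bigr)^2
=\sum_{i'}\E\Bigl(\sum_{i\in I_c}\omega_{ii'}\Lambda_i[\xi_{i'}]\Bigr)^2
\lesssim n\max_{i,i'}\E\Lambda_i[\xi_{i'}]^2 .
\]
By Lemma \ref{lem:multi}, the maximum is $\lesssim v_{j_0}^{k-|A|}\prod_{l\in A\setminus\{l^*\}}v_{j_l}$. We claim that this is at most $v_{j_{\max}}^{-1}\prod_{l=1}^kv_{j_l}$. This is clear if $j_{l^*}=j_{\max}$. Otherwise an argument of level $j_{\max}$ lies outside $A$, and its factor $v_{j_0}$ is at most $v_{j_{l^*}}$. Dividing by $n^2$ finishes the proof.
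\end{proof}

Next, we have
\[
\Bigl|f(\Sigma_i)-\sum_{k=0}^mM_{k,i}[\Delta_i,\dots,\Delta_i]\Bigr|\lesssim\|\Delta_i\|^s .
\]
If $\|\Delta_i\|<\varepsilon$, this is Taylor's formula on a segment in $U$. Otherwise it follows from the boundedness of $f$ and of the $M_{k,i}$.

By \eqref{eq:Z}, $M_{k,i}[\Delta_i,\dots,\Delta_i]$ is the sum of $B_i(\bj)$ over all $\bj\in\{j_0,\dots,J\}^k$. By \eqref{eq:bias}, the indices that are not admissible contribute $O(n^{-2\beta})$ in total. Hence
\begin{equation}\label{eq:dec}
\hat f_i-f(\Sigma_i)=\sum_{k=1}^m\Bigl(\sum_{\bj\in\cJ_k}V_i(\bj)-\sum_{\substack{\bj\notin\cJ_k\\ \text{admissible}}}B_i(\bj)\Bigr)+R_i,
\qquad\|R_i\|_{L_2}\lesssim\delta_n^s+n^{-2\beta}.
\end{equation}

\paragraph{Theorem \ref{thm:local}.}
Let $\pi=n^{-\beta/(2\beta+1)}$, and define $y_k$ by $2^{(2\beta+1)y_k}=n^k/\rr^{k-1}$. The bounds of Lemma \ref{lem:var} and \eqref{eq:bias} become
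\[
\|V_i(\bj)\|_{L_2}\lesssim\pi\delta_n^{k-1}2^{(|\bj|-y_k)/2},\qquad
\|B_i(\bj)\|_{L_2}\lesssim\pi\delta_n^{k-1}2^{-\beta(|\bj|-y_k)} .
\]
The set $\cJ_k$ is defined by $|\bj|\le y_k$, and at most $(J+1)^{k-1}$ indices have a given value of $|\bj|$. So the $k$th term of \eqref{eq:dec} has norm $\lesssim\pi(\delta_n\log n)^{k-1}$.

If $\rr\le n^{1-1/(2s)}$, then $\delta_n\log n\lesssim1$, and this norm is $\lesssim\pi$. Otherwise $\delta_n^s\ge\sqrt\pi\gtrsim\pi\log^mn$, and it is $\lesssim\delta_n^s$. Since $n^{-2\beta}\le\pi$, the upper bound follows.

\paragraph{Theorem \ref{thm:avg}.}
For $k=1$ no index is omitted, and $\sum_jV_i(j)=M_{1,i}[\xi_i]$. We have $\|M_{1,i}-f'(\Sigma_i)\|\lesssim\|\Delta_i\|^{(s-1)\wedge1}$. Within a fold, the $\xi_i$ are independent given $\mathcal F$. Replacing $M_{1,i}$ by $f'(\Sigma_i)$ in the average therefore costs $O(n^{-1/2}\delta_n^{(s-1)\wedge1})$ in $L_2$.

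Now let $k\ge2$. Put $h=j_{\max}-\log_2K_k$ and $d=kj_{\max}-|\bj|\ge0$. At most $(d+1)^k$ indices share given values of $h$ and $d$. Condition \eqref{eq:rule} says that $h\le d/(k-\frac12)$. By the definition of $K_k$,
\[
\rho_k=K_k^{-k\beta}=\bigl(\rr^{k-1}K_k^{k-1}/n^k\bigr)^{1/2}.
\]
Hence Lemma \ref{lem:var} and \eqref{eq:bias} give
\[
\Bigl\|\frac1n\sum_iV_i(\bj)\Bigr\|_{L_2}\lesssim\rho_k2^{((k-1)h-d)/2},\qquad
\|B_i(\bj)\|_{L_2}\lesssim\rho_k2^{-\beta(kh-d)} .
\]
Sum the first bound over $h\le d/(k-\frac12)$ and the second over $h>d/(k-\frac12)$. Both are geometric series. The $k$th term of \eqref{eq:dec}, averaged over $i$, thus has norm
\[
\lesssim\rho_k\sum_{d\ge0}(d+1)^k\bigl(2^{-d/(4k-2)}+2^{-\beta d/(2k-1)}\bigr)\lesssim\rho_k .
\]
This proves \eqref{eq:lin}. The linear term in \eqref{eq:lin} has norm $\lesssim n^{-1/2}=\rho_1$, which gives the upper bound on $\bar\cR$.

\paragraph{Theorem \ref{thm:pca}.}
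Choose $s=s(\alpha,\beta)$ so large that $\delta_n^s\le n^{-1/2}$. By Section \ref{sec:pert}, the two bounds just proved apply to a constant multiple of $f$. Also $\rho_k\le\delta_n^k\le\rho_1$ for $k\ge s$, so only finitely many $k$ matter in the maximum. \qed

\section{Proof of the lower bounds}

We use the standard two-prior bound. Let $\Pi_\pm$ be priors on the class, and let $\mathbb P_\pm$ be the resulting laws of the data. Suppose that $\TV(\mathbb P_+,\mathbb P_-)\le1/2$. Suppose also that, under each prior, the target lies with probability at least $7/8$ in one of two half-lines at distance $\kappa$ from each other. Then the minimax error is $\gtrsim\kappa$.

Fix a $C^\infty$ function $\varphi$ with $0\le\varphi\le1$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $K\le n$ be an integer, and take centers $t^{(1)},\dots,t^{(B)}$ at mutual distance at least $1/K$. All our priors are supported on paths
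\begin{equation}\label{eq:path}
\Sigma(t)=\Sigma_0+\eta\sum_{b=1}^B\varphi\bigl(K(t-t^{(b)})\bigr)A_b,\qquad 0<\eta\le cK^{-\beta},
\end{equation}
with $\|\Sigma_0\|\le3$ and $\|A_b\|\lesssim1$. If $c$ is small, then $\|\Sigma\|_{C^\beta}\le a$. The support of each bump, called a \emph{cell}, contains at most $2n/K$ grid points. We write $\tau(t)=\eta\sum_b\varphi(K(t-t^{(b)}))$. Two layouts are used.
\begin{itemize}
\item In the \emph{local layout}, $B=1$ and $t^{(1)}=t_i$. Thus $\tau(t_i)=\eta$.
\item In the \emph{global layout}, $B=K\le n/4$ and $t^{(b)}=(b-\frac12)/K$. Then $\tau=\eta$ at no fewer than $n/4$ grid points.
\end{itemize}

\subsection{A chain of hidden spikes.}\label{sec:chain}

Choose orthonormal vectors $e_1,e_2$ such that
\[
\langle e_1,e_*\rangle\ge3/4,\qquad u=u_1e_1+u_2e_2,\qquad u_1\ne0,\qquad u_2\ge\|u\|/2.
\]
For example, let $e_1$ be a small perturbation of $\frac45e_*+\frac35e'$, where $e'$ is a unit vector orthogonal to $e_*$ and $u$. When the statement involves no $u$ or no $\nu$, take $u=e_*$ or $\nu=1$.

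Fix $k\ge1$ and an integer $1\le p\le\rr/k$. Take $k-1$ blocks of $p$ coordinates, orthogonal to each other and to $e_1,e_2$. Let $\Sigma_0$ equal $2$ on $e_1$, equal $1$ on $e_2$ and on the blocks, equal $3$ on $\nu-1$ further dimensions, and vanish elsewhere.

Let $\varsigma=\pm1$ and $z\in\{e_1,e_2\}$. Put $v_0=e_1$ and $v_k=\varsigma z$. For $1\le l\le k-1$, draw $v_l$ uniformly from $\{\pm p^{-1/2}\}^p$ in the $l$th block, independently over $l$ and over the cells. The prior $\Pi_\varsigma$ is the law of \eqref{eq:path} with
\[
A_b=\sum_{l=0}^{k-1}(v_l+v_{l+1})\otimes(v_l+v_{l+1}).
\]
For small $c$ and large $n$, these paths belong to $\cS(\cA_\nu,\rr)$, and $\theta_\nu$ stays close to $e_1$.

\begin{lemma}\label{lem:sep}
Consider $f(\Sigma)=\langle\Sigma^ke_1,e_2\rangle$ or $f=\langle\theta_\nu,u\rangle$ with $z=e_2$, or else $f=\lambda_\nu$ with $z=e_1$. In each case $f(\Sigma(t))=F_\varsigma(\tau(t))$ for nonrandom functions $F_\pm$, and $F_+(\tau)-F_-(\tau)\gtrsim_k\tau^k$.
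\end{lemma}

\begin{proof}
Let $z=e_2$. The span of $v_0,\dots,v_{k-1},e_2$ is invariant under $\Sigma(t)$. In this basis, $\Sigma(t)$ is tridiagonal, with diagonal $(2+\tau,1+2\tau,\dots,1+2\tau,1+\tau)$ and off-diagonal $(\tau,\dots,\tau,\varsigma\tau)$. Hence $\langle\Sigma(t)^ke_1,e_2\rangle=\varsigma\tau^k$.

The top eigenvalue of this matrix is $\lambda_\nu\in[2,3)$. For $\varsigma=1$, its eigenvector $(x_0,\dots,x_k)$ is nonnegative and $x_0\ge1/2$. The eigenvalue equation gives $2x_l\ge\tau x_{l-1}$ for $l\ge1$, so $x_k\ge(\tau/2)^k/2$. Changing $\varsigma$ changes only the sign of $x_k$. Thus $\langle\theta_\nu,u\rangle=u_1x_0+\varsigma u_2x_k$.

Let $z=e_1$. If $k=1$, then $F_+-F_-=4\tau$. If $k\ge2$, let $G$ be the tridiagonal matrix on $v_1,\dots,v_{k-1}$ with diagonal entries $1+2\tau$ and off-diagonal entries $\tau$. By the Schur complement formula, $\lambda_\nu$ is the root in $[2,3)$ of
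\[
\lambda-2-2\tau-\tau^2\bigl\langle(\lambda-G)^{-1}(v_1+\varsigma v_{k-1}),\,v_1+\varsigma v_{k-1}\bigr\rangle .
\]
The derivative of this expression in $\lambda$ lies in $[1,2]$. Its value for $\varsigma=-1$ exceeds its value for $\varsigma=1$ by $4\tau^2\langle(\lambda-G)^{-1}v_1,v_{k-1}\rangle$. By the Neumann series, this difference is at least $4\tau^k/2^{k-1}$. The claim follows.
\end{proof}

We need the following result of \cite[Theorems 1 and 2]{PW}; see also \cite{AB}. Put independent Rademacher signs $\sigma_x$ on the vertices of a finite graph. For each edge $xy$, observe $\sigma_x\sigma_y\epsilon_{xy}$, where the $\epsilon_{xy}$ are further independent signs with means $\vartheta_{xy}$. Then, for distinct vertices $x$ and $y$,
\begin{equation}\label{eq:perc}
I(\sigma_y;\text{observations}\mid\sigma_x)\le\log2\cdot\mathbb P\{x\leftrightarrow y\}.
\end{equation}
The probability refers to bond percolation in which an edge is open with probability equal to the square of its $\vartheta$.

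\begin{lemma}\label{lem:tv}
For the priors above, $\displaystyle\TV(\mathbb P_+,\mathbb P_-)^2\lesssim_kBp\Bigl(\frac{n\eta^2}{Kp}\Bigr)^k$.
\end{lemma}

\begin{proof}
We may assume that $384\,n\eta^2/(Kp)\le1/2$, since otherwise the bound is trivial. Let $\varsigma$ be a Rademacher sign. Write
\[
X_i=Y_i+\sqrt{\tau(t_i)}\sum_{l=0}^{k-1}\zeta_{il}(v_l+v_{l+1}),
\]
with independent $Y_i\sim N(0,\Sigma_0)$ and $\zeta_{il}\sim N(0,1)$.

We build a graph. Layer $0$ is a single \emph{source} with sign $+1$. Layer $k$ is a single \emph{sink} with sign $\varsigma$. For $1\le l\le k-1$, each cell has its own layer $l$, whose $p$ vertices carry the signs of the coordinates of $v_l$. Put $p_0=p_k=1$ and $p_l=p$ otherwise. For each grid point $t_i$ in a cell and each $0\le l<k$, add a \emph{factor vertex} $(i,l)$ carrying the sign of $\zeta_{il}$. Join it to all vertices of the layers $l$ and $l+1$ of that cell.

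For an edge $xy$ from $(i,l)$ to layer $l'$, let
\[
W_{xy}=\mu_{xy}\sigma_x\sigma_y+g_{xy},\qquad\mu_{xy}=\bigl(2\tau(t_i)/p_{l'}\bigr)^{1/2}|\zeta_{il}|,
\]
where the $g_{xy}$ are independent standard normal. Each coordinate of $X_i$ that carries signal can be generated as $2^{-1/2}$ times the sum of at most two of the $W_{xy}$, plus independent centered Gaussian noise. So it suffices to bound the information about $\varsigma$ contained in all the $W_{xy}$ and $|\zeta_{il}|$.

The absolute values $|\zeta_{il}|$ and $|W_{xy}|$ are independent of the signs. Given them, the signs of the $W_{xy}$ are observations as in \eqref{eq:perc}, with $\vartheta_{xy}=\tanh(\mu_{xy}|W_{xy}|)$. Moreover,
\[
\E(\vartheta_{xy}^2\mid\zeta)\le\min\{1,\mu_{xy}^2(1+\mu_{xy}^2)\}\le2\mu_{xy}^2 .
\]
By Pinsker's inequality and \eqref{eq:perc}, $\TV^2$ is at most twice the expected number of open self-avoiding paths from the source to the sink.

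Such a path stays in one cell and visits $\ell\ge k$ distinct factor vertices. Consider a step from layer $l$ to layer $l'$ through a factor vertex. Since $\E\zeta^4=3$, its two edges are both open with probability at most $48\eta^2/(p_lp_{l'})$, independently of the other steps. There are at most $4n/K$ choices of the factor vertex, two choices of $l'$, and $p_{l'}$ choices of the next vertex. The step therefore contributes at most $384\,n\eta^2/(Kp_l)$. Here $p_l=1$ for the first step and $p_l=p$ for all later ones. The expected number of open paths is thus at most
\[
Bp\sum_{\ell\ge k}\Bigl(\frac{384\,n\eta^2}{Kp}\Bigr)^\ell\le2Bp\Bigl(\frac{384\,n\eta^2}{Kp}\Bigr)^k .\qedhere
\]
\end{proof}

Take $p=\lfloor\rr/k\rfloor$. In each of the following cases, Lemma \ref{lem:tv} gives $\TV\le1/2$ for small $c$, and Lemma \ref{lem:sep} separates the targets by $\gtrsim\eta^k$.
\begin{itemize}
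\item Local layout, with $k=1$, $K=\lceil n^{1/(2\beta+1)}\rceil$ and $\eta=cK^{-\beta}$. This gives $\cR_i\gtrsim n^{-\beta/(2\beta+1)}$.
\item Global layout, with $k=K=1$ and $\eta=cn^{-1/2}$. This gives $\bar\cR\gtrsim\rho_1$.
\item Global layout, with $k\ge2$, $K=\lceil K_k\rceil$ and $\eta=cK^{-\beta}$, provided that $K_k\le n/8$. Here $\TV^2\lesssim c^{2k}(K_k/K)^{(2\beta+1)k-1}\le c^{2k}$. This gives $\bar\cR\gtrsim\rho_k$.
\end{itemize}
If $k\ge2$ and $K_k>n/8$, then $\rho_k\lesssim n^{-2\beta}$, and the next bound applies. For Theorems \ref{thm:local} and \ref{thm:avg} we use a small multiple of $\langle\Sigma^ke_1,e_2\rangle$, which has $C^s(U)$-norm at most $1$.

\subsection{The term $n^{-2\beta}$.}

A floor of this order is known for variance estimation on a grid \cite{WBCL}. Since $\rho_1=n^{-1/2}$, we may assume $\beta<1/4$. Take $\Sigma_0$ as above with $k=1$. In \eqref{eq:path} let $B=K=n$, $t^{(b)}=t_b$ and $\eta=cn^{-\beta}$. On the span of $e_1,e_2$, let
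\[
A_b=\begin{pmatrix}\cos\psi_b&\sin\psi_b\\\sin\psi_b&-\cos\psi_b\end{pmatrix}\text{ under }\Pi_+,\qquad
A_b=\begin{pmatrix}\cos\psi_b&0\\0&\cos\psi_b\end{pmatrix}\text{ under }\Pi_-,
\]
where the $\psi_b$ are independent and uniform on $[0,2\pi]$. For every $x$, the variable $\langle A_bx,x\rangle$ has the same law under both priors. So the characteristic functions of $X_b$ agree, and $\mathbb P_+=\mathbb P_-$.

Let $H=e_1\otimes e_2+e_2\otimes e_1$, and consider $f=\lambda_\nu$, $f=\langle\theta_\nu,u\rangle$ and $f=\langle\Sigma e_1,e_2\rangle^2$. The second derivative $f''(\Sigma_0)$ vanishes on diagonal perturbations. The value $f''(\Sigma_0)[H,H]$ equals $2$, $-u_1$ and $2$, respectively. The prior means of $\bar f$ therefore differ by $\frac14f''(\Sigma_0)[H,H]\eta^2+O(\eta^3)$. The prior standard deviations are $O(\eta/\sqrt n)=o(\eta^2)$. Chebyshev's inequality and the two-prior bound give $\bar\cR\gtrsim n^{-2\beta}$. This completes the proof of Theorem \ref{thm:pca}.

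\subsection{The term $\delta_n^s$.}

We use bump functionals of the type in \cite{Nem,K25}, with centers chosen by Wyner's soft covering argument \cite{Wy}. Take either layout, with
\[
K=\lceil(n/\rr)^{1/(2\beta+1)}\rceil,\qquad\eta=cK^{-\beta}\asymp\delta_n,\qquad p=\lfloor\rr/2\rfloor .
\]
Let $\Sigma_0$ be the projection onto the span of $e_1$ and one block of $p$ coordinates. Let $A_b=e_1\otimes v_b+v_b\otimes e_1$. Under $\Pi_\pm$, the $v_b$ are independent and uniform on a list $V_\pm$ of $N=\lceil e^{p/100}\rceil$ points of $\{\pm p^{-1/2}\}^p$.

Choose the $2N$ points independently and uniformly. By Hoeffding's inequality, all their pairwise inner products lie in $[-\frac12,\frac12]$ with probability at least $1-4N^2e^{-p/8}\to1$.

Let $L_v$ be the likelihood ratio of the data in one cell, given $v_b=v$, with respect to the law under $\Sigma_0$. With the product taken over the grid points of the cell,
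\[
\E_{\Sigma_0}L_v^2=\prod_{i'}\bigl(1-\tau(t_{i'})^2\bigr)^{-1}\le e^{4n\eta^2/K}\le e^{4c^2\rr}.
\]
The averages of $L_v$ over $V_+$ and over $V_-$ thus have expected squared $L_2$-distance at most $2e^{4c^2\rr}/N$. Summing over the cells, the expectation of $\TV(\mathbb P_+,\mathbb P_-)$ over the lists is at most $nN^{-1/2}e^{2c^2\rr}$. For small $c$ this tends to zero, because $\rr\ge\log^2n$. Fix lists that satisfy the inner product condition and have $\TV\le1/2$.

Let $\chi\ge0$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[\frac1{16},\infty)$. Define
\[
f(\Sigma)=c'\eta^s\sum_{v\in V_+}\chi\bigl(\|\eta^{-1}(\Sigma-\Sigma_0)e_1-v\|^2\bigr).
\]
The points of $V_+$ are at mutual distance at least $1$, so the summands have disjoint supports. Hence $\|f\|_{C^s}\le1$ for small $c'$.

Under $\Pi_+$, we have $f(\Sigma(t))\ge0$, with $f(\Sigma(t))=c'\eta^s$ whenever $\tau(t)=\eta$. Under $\Pi_-$, we have $f(\Sigma(t))=0$, because every multiple of a point of $V_-$ is at distance at least $\sqrt3/2$ from $V_+$. The local and global layouts therefore give $\cR_i\gtrsim\delta_n^s$ and $\bar\cR\gtrsim\delta_n^s$. This completes the proofs of Theorems \ref{thm:local} and \ref{thm:avg}. \qed

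\section{Proof of Theorem \ref{thm:eff}}

\paragraph{Sufficiency in (i).}
For $k\ge2$, the relation $\rho_k=o(n^{-1/2})$ is equivalent to $\rr_n=o(n^{1-1/(2k\beta)})$. So it holds for all $k\ge2$ when $\rr_n=o(n^{1-1/(4\beta)})$. In that case $\delta_n\le n^{-1/(8\beta+4)}$, and $\delta_n^s=o(n^{-1/2})$ for $s=4\beta+3$. The right side of \eqref{eq:lin} is therefore $o(n^{-1/2})$.

The linear term in \eqref{eq:lin} is
\[
\frac1n\sum_{i=1}^n\langle X_i,\theta_\nu(\Sigma_i)\rangle\langle X_i,C_\nu(\Sigma_i)u\rangle .
\]
Each summand is a product of two independent centered normal variables. It has variance $\sigma_\nu^2(\Sigma_i;u)$ and a bounded third absolute moment. Since $\bar\sigma\ge\sigma_0$, the Berry--Esseen theorem yields \eqref{eq:clt}. The convergence of the normalized risk follows from the same expansion.

\paragraph{Necessity in (i).}
Suppose that $\rr_n\ge c_1n^{1-1/(4\beta)}$ along a subsequence, and that $T$ satisfies \eqref{eq:clt}. Use the priors of Section \ref{sec:chain} in the global layout, with $k=2$, $z=e_2$ and
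\[
p=\lfloor c_1n^{1-1/(4\beta)}/2\rfloor,\qquad K=\lceil Qn^{1/(4\beta)}\rceil,\qquad\eta=cK^{-\beta}.
\]
Here $Q\ge1$ is a constant to be chosen, and $c\le1$ does not depend on $Q$. Then $\sqrt n\,\eta^2\to\kappa:=c^2Q^{-2\beta}\le1$.

On the supports of the priors, $\bar\sigma^2(\Sigma)\to2u_2^2>\sigma_0^2$ uniformly, so the paths eventually belong to $\cS_n$. By Lemma \ref{lem:sep}, the target takes nonrandom values $\bar f_\pm$ with $\sqrt n(\bar f_+-\bar f_-)\gtrsim\kappa$. Then \eqref{eq:clt} implies
\[
\liminf\bigl(\mathbb P_+\{T>\bar f_-\}-\mathbb P_-\{T>\bar f_-\}\bigr)\gtrsim\kappa .
\]
On the other hand, Lemma \ref{lem:tv} gives
\[
\limsup\TV(\mathbb P_+,\mathbb P_-)^2\lesssim\limsup\frac{n^2\eta^4}{Kp}\lesssim\frac{\kappa^2}{c_1Q}.
\]
The implied constants do not depend on $Q$. For large $Q$ the two bounds contradict each other.

\paragraph{Part (ii).}
We apply the van Trees argument of \cite{KLN} at every time point. Write $\Sigma=\Sigma^{(n)}$, and evaluate $\theta=\theta_\nu$ and $C=C_\nu$ at $\Sigma(t)$. Put
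\[
G=\Sigma^{1/2}\theta\otimes\Sigma^{1/2}Cu+\Sigma^{1/2}Cu\otimes\Sigma^{1/2}\theta,\qquad H=\Sigma^{1/2}G\,\Sigma^{1/2}.
\]
The operator $G(t)$ is bounded and has rank at most two. Also
\[
\tfrac12\tr G^2=\langle H\theta,Cu\rangle=\sigma_\nu^2(\Sigma;u).
\]
Since $H=\Sigma\theta\otimes\Sigma Cu+\Sigma Cu\otimes\Sigma\theta$ is a smooth function of $\Sigma(t)$, we have $\|H\|_{C^\beta}\lesssim1$.

Fix $R>0$, and consider the paths
\[
\Sigma^x=\Sigma+\frac{xH}{\sqrt n}=\Sigma^{1/2}\Bigl(I+\frac{xG}{\sqrt n}\Bigr)\Sigma^{1/2},\qquad|x|\le R.
\]
For large $n$ they are among those allowed in the supremum. Uniformly in $|x|\le R$, the Fisher information for $x$ is
\[
\frac1{2n}\sum_{i=1}^n\tr\Bigl[\bigl((I+xG(t_i)/\sqrt n)^{-1}G(t_i)\bigr)^2\Bigr]=\bar\sigma^2(\Sigma)+o(1).
\]
Likewise,
\[
\sqrt n\,\frac d{dx}\bar f(\Sigma^x)=\bar\sigma^2(\Sigma)+o(1),\qquad\bar\sigma^2(\Sigma^x)=\bar\sigma^2(\Sigma)+o(1).
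\]
The van Trees inequality \cite{GL}, with prior density $R^{-1}\cos^2(\pi x/2R)$, gives
\[
\sup_{|x|\le R}n\E_{\Sigma^x}\bigl(T-\bar f(\Sigma^x)\bigr)^2\ge\frac{\bar\sigma^4(\Sigma)}{\bar\sigma^2(\Sigma)+\pi^2/R^2}-o(1).
\]
Divide by $\bar\sigma^2(\Sigma)\ge\sigma_0^2$, and let first $n\to\infty$ and then $R\to\infty$. \qed

\end{document}
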